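\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Semiclassical limit of a non-polynomial $q$-Askey scheme]{A short proof of the semiclassical limit \\ at the bottom of the non-polynomial \\ $q$-Askey scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells and Roussillon determined the semiclassical behavior of the two lowest members $\mathcal M$ and $\mathcal Q$ of the non-polynomial $q$-Askey scheme, and expressed the exponents through the Painlev\'e I and $\mathrm{III}_3$ generating functions. We give a short, self-contained proof of both theorems. Each integral is taken along one horizontal line, on which concavity provides a Gaussian approximation with an integrable majorant. The argument also improves the relative error from $O(b)$ to $O(b^2)$.
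\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

The non-polynomial $q$-Askey scheme \cite{LR1} is a hierarchy of special functions given by integrals of Ruijsenaars' hyperbolic gamma function $s_b$ \cite{R}. Its two branches end in functions called $\mathcal M$ and $\mathcal Q$. Lenells and Roussillon \cite{LR2} proved that, in suitable ranges of the variables, both have asymptotics of the form
\begin{equation}\label{form}
\phi\Big(b,\frac xb,\frac yb\Big)=g_\phi(x,y)\,e^{f_\phi(x,y)/b^2}\big(1+O(b)\big)\qquad\text{as $b\to0^+$}.
\end{equation}
They also showed that, up to explicit terms, $f_{\mathcal M}$ and $f_{\mathcal Q}$ are the generating functions that appear in the connection problems for the tau functions of Painlev\'e I \cite{LisRou} and Painlev\'e $\mathrm{III}_3$ \cite{ILT,IP}.

The proof in \cite{LR2} begins with an expansion of $s_b$ to all orders, with a remainder bounded uniformly in a strip. It then constructs a steepest descent arc by a conformal map, attaches two rays to it, and estimates the arc, the rays, and the far tails separately. The Painlev\'e $\mathrm{III}_3$ formula is obtained from a numerically controlled continuation followed by a chain of dilogarithm identities.

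In this article, we prove the same results from three elementary lemmas. The savings come from the following observations.
\begin{enumerate}
\item The error in the approximation of $\ln s_b(z/b)$ may be allowed to grow linearly in $z$. Such a bound can be read off from the integral that defines $s_b$ (Lemma \ref{sblemma}).
\item On the horizontal line through the saddle point, the real part of the phase is concave. This gives a single majorant for the whole rescaled integrand, which also absorbs the linear error. The contour is therefore neither bent nor divided (Lemma \ref{linelemma}).
\item The Painlev\'e $\mathrm{III}_3$ formula is the Legendre transform of the dilogarithm (Lemma \ref{legendrelemma}), evaluated at two points.
\end{enumerate}
Since the first correction to the Gaussian is odd, we obtain \eqref{form} with $O(b^2)$ in place of $O(b)$.

\subsection{Relations to earlier works}

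Apart from the sharper error term, Theorems \ref{Mth} and \ref{Qth} are Theorems 2.2 and 2.4 of \cite{LR2}. The phases and saddle points below are those of that paper, and so is the idea of fixing the sign of a prefactor by bounding its argument. The inequality $\re f''<0$ also appears there, as a tool for estimating the two rays. We do not rely on any result of \cite{LR2}.

Concavity along a horizontal contour through the saddle point was used by Ben Aribi, Gu\'eritaud, and Piguet-Nakazawa \cite{BGP} in their work on the Teichm\"uller TQFT. A rigorous saddle point analysis of the $b$-$6j$ symbol, a relative of the top element of the scheme, is given in \cite{LMSWY}. Lemma \ref{linelemma} is a version of the classical method of Laplace \cite{O}. Estimating the quantum dilogarithm by comparing $1/\sinh w$ with $1/w$ under the integral sign is also a known device, see \cite{AH,BGP}; bounds to all orders are found in \cite{GK}. By asking for a weaker bound, we can stay on the positive real axis and avoid the usual detour around the origin. Lemma \ref{legendrelemma} combines the classical reflection and inversion formulas for the dilogarithm.

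The integral defining $\mathcal M$ is of the Ramanujan type evaluated in \cite{FKV}. We make no use of this evaluation, since one argument covers both $\mathcal M$ and $\mathcal Q$.

\subsection{Outlook}

It is conjectured in \cite{LR2} that the other members of the scheme are related in the same way to the other Painlev\'e equations. For Painlev\'e II, the recent connection formulas of \cite{ILTZ} provide something to compare with. The concavity used below holds factor by factor, so it persists for integrands with more factors of the same two kinds. In such cases, the remaining task is to locate a saddle point in the strip of admissible contours. We do not pursue this here.

\subsection{Organization of the paper}

Section \ref{section2} contains the definitions and the two theorems. The two analytic lemmas are established in Section \ref{section3}. They are applied to $\mathcal M$ in Section \ref{section4} and to $\mathcal Q$ in Section \ref{section5}.

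\subsection{Notation}

We take $b>0$ and put $Q=b+b^{-1}$. Logarithms, roots, $\arcsin$, and the dilogarithm $\Li_2(z)=-\int_0^z\ln(1-u)\,du/u$ have their principal values. The one exception is $\ln s_b$, which denotes the exponent in \eqref{defsb}. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on the fixed parameters, but not on $b$ or on a variable of integration.

\section{Main results}\label{section2}

\subsection{The hyperbolic gamma function $s_b(z)$}

We only need $s_b$ in the strip $|\im z|<Q/2$, where it is given by
\begin{equation}\label{defsb}
s_b(z)=\exp\bigg[i\int_0^\infty\Big(\frac{\sin 2yz}{2\sinh(y/b)\sinh(by)}-\frac zy\Big)\frac{dy}y\bigg].
\end{equation}

\subsection{The function $\mathcal M$ and the Painlev\'e I generating function}

For real $\zeta$ and $0<\im\omega<Q/2$, one has \cite{LR1,LR2}
\begin{equation}\label{defM}
\mathcal M(b,\zeta,\omega)=s_b(\zeta)\int_{\mathsf M}e^{i\pi x(\zeta-\frac{iQ}2+2\omega)}\frac{s_b(x-\zeta)}{s_b(x+\frac{iQ}2)}\,dx.
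\end{equation}
Any horizontal line in the strip $-Q/2<\im x<0$, oriented to the right, can serve as $\mathsf M$.

\begin{definition}\label{defPI}
By a Painlev\'e I generating function we mean a function $Y(\zeta,\omega)$ such that
\begin{equation}\label{Yeqs}
\frac{\partial Y}{\partial\zeta}=\ln\big(1-e^{2\pi i(\zeta+\omega)}\big),\qquad
\frac{\partial Y}{\partial\omega}=\ln\frac{1-e^{2\pi i(\zeta+\omega)}}{1-e^{2\pi i\omega}}.
\end{equation}
\end{definition}

\begin{theorem}[Semiclassical limit of $\mathcal M$]\label{Mth}
Let $\zeta\in\R$ and $0<\im\omega<1/2$. Put $z_{\mathcal M}=e^{\pi\zeta}\cosh(\pi\omega)/\sinh(\pi(\zeta+\omega))$ and
\begin{align}\nonumber
f_{\mathcal M}(\zeta,\omega)={}&-\frac{\Li_2(-e^{2\pi\zeta})+\Li_2(-e^{-2\pi\zeta}z_{\mathcal M})-\Li_2(z_{\mathcal M})}{2\pi i}\\ \label{fM}
&+i\pi\zeta^2+i\Big(\omega-\frac i2\Big)\ln z_{\mathcal M}+\frac{i\pi}6.
\end{align}
Then, as $b\to0^+$,
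\begin{equation}\label{Masym}
\mathcal M\Big(b,\frac\zeta b,\frac\omega b\Big)=\sqrt{\frac{\coth(\pi(\zeta+\omega))+1}2}\;e^{f_{\mathcal M}(\zeta,\omega)/b^2}\big(1+O(b^2)\big).
\end{equation}
Furthermore, the function
\begin{equation}\label{Ydef}
Y(\zeta,\omega)=f_{\mathcal M}\Big(i\zeta+\frac i2,\,i\omega-\frac i2\Big)+2\pi i\zeta\omega+i\pi\zeta(\zeta-1),
\end{equation}
continued analytically from $\re\zeta=-1/2$, $1/2<\re\omega<1$, is a Painlev\'e I generating function.
\end{theorem}

\subsection{The function $\mathcal Q$ and the Painlev\'e $\mathrm{III}_3$ generating function}

For real $\sigma_s$ and $\mu$, one has \cite{LR1,LR2}
\begin{align}\nonumber
\mathcal Q(b,\sigma_s,\mu)={}&e^{i\pi(\frac16+\frac{7Q^2}{24}-\frac{\mu^2}2+i\mu Q-\sigma_s^2)}s_b(\mu)\\ \label{defQ}
&\times\int_{\mathsf Q}e^{-i\pi x^2+2\pi ix(\mu-\frac{iQ}2)}s_b(x+\sigma_s)s_b(x-\sigma_s)\,dx.
\end{align}
Here $\mathsf Q$ can be any horizontal line in the strip $-Q/2<\im x<-Q/4$, oriented to the right.

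\begin{definition}\label{defPIII}
Let $2\pi\eta=\arcsin(e^{\pi\nu}\sin2\pi\sigma)$. The Painlev\'e $\mathrm{III}_3$ generating function $W(\sigma,\nu)$ of \cite{ILT} is the analytic continuation of
\begin{equation}\label{defW}
8\pi^2W=\Li_2\big(-e^{\pi\nu+2\pi i(\sigma+\eta)}\big)+\Li_2\big(-e^{\pi\nu-2\pi i(\sigma+\eta)}\big)-(2\pi\eta)^2+(\pi\nu)^2
\end{equation}
from the region $\nu<0$, $0<\eta<\sigma<1/4$.
\end{definition}

As in \cite[Section 5.2]{LR2}, the branch of $W$ meant below is the one reached without crossing a cut of $\arcsin$ or $\Li_2$. A path with this property is given in the proof.

\begin{theorem}[Semiclassical limit of $\mathcal Q$]\label{Qth}
Let $\sigma_s,\mu\in\R$ be such that $D:=e^{2\pi\mu}-\sinh^2(2\pi\sigma_s)>0$. Put $z_{\mathcal Q}=-\cosh(2\pi\sigma_s)-i\sqrt D$ and
\begin{align}\nonumber
f_{\mathcal Q}(\sigma_s,\mu)={}&-\frac{\Li_2(-e^{2\pi\mu})+\Li_2(-e^{-2\pi\sigma_s}z_{\mathcal Q})+\Li_2(-e^{2\pi\sigma_s}z_{\mathcal Q})}{2\pi i}\\ \label{fQ}
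&+\Big(\frac12+i\mu\Big)\ln z_{\mathcal Q}-\pi\mu+\frac{5\pi i}{12}.
\end{align}
Then, as $b\to0^+$,
\begin{equation}\label{Qasym}
\mathcal Q\Big(b,\frac{\sigma_s}b,\frac\mu b\Big)=\frac{e^{\pi i/4}}{\sqrt2\,D^{1/4}}\;e^{f_{\mathcal Q}(\sigma_s,\mu)/b^2}\big(1+O(b^2)\big).
\end{equation}
Furthermore,
\begin{equation}\label{fW}
f_{\mathcal Q}(\sigma_s,\mu)=4\pi i\,W\Big(i\sigma_s,-\mu-\frac i2\Big)-\frac{\Li_2(-e^{2\pi\mu})}{2\pi i}-2\pi i\sigma_s^2+\frac{i\pi}4.
\end{equation}
\end{theorem}

\section{Semiclassical limit of $s_b$ and of integrals along a line}\label{section3}

In the strip $|\im z|<1/2$, define the analytic functions
\[
L(z)=\frac i{2\pi}\Li_2(-e^{2\pi z}),\qquad S(z)=L(z)+\frac{i\pi}2z^2+\frac{i\pi}{24}.
\]
Differentiation gives
\begin{equation}\label{Lder}
L'(z)=-i\ln(1+e^{2\pi z}),\qquad L''(z)=\frac{-2\pi i}{1+e^{-2\pi z}}=-i\pi(1+\tanh\pi z).
\end{equation}
We record three consequences.
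\begin{itemize}
\item[(a)] $\re L''(z)=\pi\im\tanh\pi z$ has the same sign as $\im z$.
\item[(b)] The derivatives of $L$ and $S$ of order at least two are polynomials in $\tanh\pi z$. Hence they are bounded on every strip $|\im z|\le a<1/2$.
\item[(c)] $S(0)=0$, $S'(0)=-i\ln2$, and $S''(z)=-i\pi\tanh\pi z$, where we used $\Li_2(-1)=-\pi^2/12$. In particular, $S$ is odd.
\end{itemize}

\begin{lemma}\label{sblemma}
Let $0<a<1/2$. For all $b>0$ and $|\im z|\le a$,
\[
\Big|\ln s_b\Big(\frac zb\Big)-\frac{S(z)}{b^2}\Big|\le Cb^2|z|.
\]
\end{lemma}

\begin{proof}
The classical integrals \cite[3.529, 3.981]{GR}
\[
\int_0^\infty\Big(\frac1{\sinh y}-\frac1y\Big)\frac{dy}y=-\ln2,\qquad
\int_0^\infty\frac{\sin2yz}{\sinh y}\,dy=\frac\pi2\tanh\pi z
\]
show that the right-hand side of
\[
S(z)=i\int_0^\infty\Big(\frac{\sin2yz}{2y\sinh y}-\frac zy\Big)\frac{dy}y
\]
has the three properties in (c), so this formula holds. Replacing $y$ by $by$ in \eqref{defsb} and subtracting, we get
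\[
\ln s_b\Big(\frac zb\Big)-\frac{S(z)}{b^2}=i\int_0^\infty\frac{\sin2yz}{2y\sinh y}\Big(\frac1{\sinh b^2y}-\frac1{b^2y}\Big)dy.
\]
Now $|\sin2yz|\le2y|z|e^{2ay}$, and $|1/\sinh w-1/w|\le Cw$ for all $w>0$. The integral is therefore at most $Cb^2|z|\int_0^\infty ye^{2ay}\,dy/\sinh y$ in modulus, and this is finite because $2a<1$.
\end{proof}

\begin{lemma}\label{linelemma}
Let $f$ and $h$ be analytic near the line $\Gamma=t_0+\R$. Assume that $f'(t_0)=0$, that $\re f''<0$ on $\Gamma$, and that $f''''$, $h'$, $h''$ are bounded on $\Gamma$. Let $F_b$ be continuous functions such that
\begin{equation}\label{Fb}
F_b(t)=\exp\Big(\frac{f(t)}{b^2}+h(t)+O\big(b^2(1+|t|)\big)\Big)\qquad\text{for $t\in\Gamma$ and small $b$}.
\end{equation}
Then, as $b\to0^+$,
\[
\frac1b\int_\Gamma F_b(t)\,dt=A\,e^{f(t_0)/b^2}\big(1+O(b^2)\big),\qquad\text{where}\quad A=\frac{\sqrt{2\pi}\,e^{h(t_0)}}{\sqrt{-f''(t_0)}}.
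\]
\end{lemma}

\begin{proof}
We may assume that $f(t_0)=h(t_0)=0$ and $b\le1$. Let $p_b(s)$ be the exponent in \eqref{Fb} at $t=t_0+bs$, so that the left-hand side equals $\int_\R e^{p_b(s)}ds$. Put $p(s)=f''(t_0)s^2/2$. By Taylor's formula, for all $s\in\R$,
\[
p_b(s)-p(s)=b\,k(s)+O\big(b^2(1+s^4)\big),\qquad k(s)=\tfrac16f'''(t_0)s^3+h'(t_0)s.
\]
The function $u(x)=\re f(t_0+x)$ satisfies $u(0)=u'(0)=0$ and $u''<0$. Thus $u(x)\le-cx^2$ for $|x|\le1$, and then $u(x)\le-c|x|$ for $|x|\ge1$ by concavity. It follows that $u(bs)/b^2\le-c\min(s^2,|s|)$. The other terms of $p_b(s)$ are $O(b(1+|s|))$. So, for small $b$, both $\re p_b(s)$ and $\re p(s)$ are at most $C-c|s|/2$.

The inequality $|e^v-e^w-(v-w)e^w|\le|v-w|^2e^{\max(\re v,\re w)}$ now gives
\[
e^{p_b(s)}=e^{p(s)}\big(1+b\,k(s)\big)+O\big(b^2(1+s^8)e^{-c|s|/2}\big).
\]
Integrate over $\R$. The odd function $ke^p$ contributes nothing, and $\int_\R e^{p(s)}ds=A$.
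\end{proof}

\section{Semiclassical limit of $\mathcal M$: Proof of Theorem \ref{Mth}}\label{section4}

\subsection{Proof of the asymptotic formula \eqref{Masym}}

Write $z_0=z_{\mathcal M}$ and $B=1-e^{2\pi(\zeta+\omega)}$. The definition of $z_0$ gives
\begin{equation}\label{Malg}
z_0=-e^{2\pi\zeta}\,\frac{1+e^{2\pi\omega}}B,\qquad 1-z_0=\frac{1+e^{2\pi\zeta}}B,\qquad 1+e^{-2\pi\zeta}z_0=-e^{2\pi\omega}(1-z_0).
\end{equation}
Since $\im B<0$, the second identity shows that $\im z_0<0$. Hence $t_0=\frac1{2\pi}\ln z_0$ satisfies $-1/2<\im t_0<0$. With $\Gamma=t_0+\R$, we may take $\mathsf M=\Gamma/b$ in \eqref{defM}. Then $\mathcal M(b,\zeta/b,\omega/b)=b^{-1}\int_\Gamma F_b\,dt$, where
\[
F_b(t)=e^{\frac{i\pi t}{b^2}(\zeta+2\omega-\frac i2)+\frac{\pi t}2}\;\frac{s_b(\zeta/b)\,s_b((t-\zeta)/b)}{s_b\big((t+\frac i2+\frac{ib^2}2)/b\big)}.
\]
Apply Lemma \ref{sblemma} to the three factors. By (b), we have on $\Gamma$
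\[
S\big(t+\tfrac i2+\tfrac{ib^2}2\big)=S\big(t+\tfrac i2\big)+\tfrac{ib^2}2S'\big(t+\tfrac i2\big)+O(b^4).
\]
Therefore \eqref{Fb} holds with
\begin{align}\label{Mf}
f(t)&=L(\zeta)+L(t-\zeta)-L\big(t+\tfrac i2\big)+i\pi\zeta^2+(2\pi i\omega+\pi)t+\tfrac{i\pi}6,\\ \nonumber
h(t)&=\tfrac{\pi t}2-\tfrac i2S'\big(t+\tfrac i2\big)=-\tfrac{i\pi}4-\tfrac12\ln(1-e^{-2\pi t}).
\end{align}
The last equality uses $S'(z)=S'(-z)=-i\ln(1+e^{-2\pi z})-i\pi z$.

On $\Gamma$ we have $\im(t-\zeta)<0<\im(t+i/2)$, so $\re f''<0$ by (a). The bounds required in Lemma \ref{linelemma} follow from (b). The factors $-e^{2\pi\omega}$ and $1-z_0$ in \eqref{Malg} lie in the lower and upper half-plane, respectively, so their principal logarithms add:
\begin{equation}\label{Mlog}
\ln(1+e^{-2\pi\zeta}z_0)=2\pi\omega-i\pi+\ln(1-z_0).
\end{equation}
By \eqref{Lder}, this says that $f'(t_0)=0$. Thus Lemma \ref{linelemma} applies, and $f(t_0)$ is the right-hand side of \eqref{fM}.

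To compute $A$, note that
\[
-f''(t_0)=\frac{2\pi i\,z_0(1+e^{2\pi\zeta})}{(z_0+e^{2\pi\zeta})(1-z_0)},\qquad e^{2h(t_0)}=\frac{iz_0}{1-z_0}.
\]
Together with \eqref{Malg}, this gives
\[
A^2=\frac{z_0+e^{2\pi\zeta}}{1+e^{2\pi\zeta}}=-\frac{e^{2\pi(\zeta+\omega)}}B=\frac{\coth(\pi(\zeta+\omega))+1}2.
\]
Since $1-1/z_0$ lies in the lower half-plane, $|\im h(t_0)|<\pi/4$. Also $|\arg\sqrt{-f''(t_0)}|<\pi/4$. Hence $\re A>0$, so $A$ is the principal square root, and \eqref{Masym} follows.

\subsection{$f_{\mathcal M}$ and the Painlev\'e I generating function}

Both $f$ and $t_0$ are analytic in $(\zeta,\omega)$ in a complex neighborhood of each point considered. Because $f'(t_0)=0$, we may differentiate $f_{\mathcal M}=f(t_0)$ with $t_0$ held fixed. From \eqref{Mf} we obtain
\begin{align*}
\partial_\zeta f_{\mathcal M}&=L'(\zeta)-L'(t_0-\zeta)+2\pi i\zeta=2\pi i(\zeta+\omega)+\pi-i\ln B,\\
\partial_\omega f_{\mathcal M}&=2\pi it_0=2\pi i\zeta+\pi-i\ln\frac B{1+e^{2\pi\omega}}.
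\end{align*}
The first line uses \eqref{Mlog} and $\ln(1-z_0)=\ln(1+e^{2\pi\zeta})-\ln B$. The second uses $B/(1+e^{2\pi\omega})=e^{2\pi(\zeta-t_0)-i\pi}$, where the exponent has imaginary part in $(-\pi,0)$.

By the chain rule, the first term of \eqref{Ydef} has the partial derivatives
\[
\ln\big(1-e^{2\pi i(\zeta+\omega)}\big)-2\pi i(\zeta+\omega)+i\pi\qquad\text{and}\qquad
\ln\frac{1-e^{2\pi i(\zeta+\omega)}}{1-e^{2\pi i\omega}}-2\pi i\zeta.
\]
The polynomial in \eqref{Ydef} cancels everything but the logarithms. This proves \eqref{Yeqs} on the initial set, and the equations persist under analytic continuation. \qed

\section{Semiclassical limit of $\mathcal Q$: Proof of Theorem \ref{Qth}}\label{section5}

\subsection{Proof of the asymptotic formula \eqref{Qasym}}

Write $z_0=z_{\mathcal Q}$, $t_0=\frac1{2\pi}\ln z_0$, and $\Gamma=t_0+\R$. As $z_0$ lies in the open third quadrant, $-1/2<\im t_0<-1/4$. For small $b$ we may therefore take $\mathsf Q=\Gamma/b$ in \eqref{defQ}. Then $\mathcal Q(b,\sigma_s/b,\mu/b)=b^{-1}\int_\Gamma F_b\,dt$, where
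\begin{align*}
F_b(t)={}&e^{\frac{i\pi}{b^2}(\frac7{24}-\frac{\mu^2}2+i\mu-\sigma_s^2-t^2+2\mu t-it)+\frac{3\pi i}4+\pi(t-\mu)+\frac{7\pi i}{24}b^2}\\
&\times s_b\Big(\frac\mu b\Big)s_b\Big(\frac{t+\sigma_s}b\Big)s_b\Big(\frac{t-\sigma_s}b\Big).
\end{align*}
By Lemma \ref{sblemma}, \eqref{Fb} holds with $h(t)=\frac{3\pi i}4+\pi(t-\mu)$ and
\begin{equation}\label{Qf}
f(t)=L(\mu)+L(t+\sigma_s)+L(t-\sigma_s)+(2\pi i\mu+\pi)t-\pi\mu+\tfrac{5\pi i}{12}.
\end{equation}
Again, (a) gives $\re f''<0$ on $\Gamma$, and (b) gives the required bounds.

Let $\theta=\arcsin(e^{-\pi\mu}\sinh2\pi\sigma_s)\in(-\pi/2,\pi/2)$, so that $\sqrt D=e^{\pi\mu}\cos\theta$. Then
\begin{equation}\label{Qalg}
z_0+e^{\mp2\pi\sigma_s}=\mp\sinh2\pi\sigma_s-i\sqrt D=-ie^{\pi\mu\mp i\theta}.
\end{equation}
Multiplying by $e^{\pm2\pi\sigma_s}$ and taking logarithms, we find
\begin{equation}\label{ell}
\ell_\pm:=\ln\big(1+e^{2\pi(t_0\pm\sigma_s)}\big)=\pi\mu-\frac{i\pi}2\pm(2\pi\sigma_s-i\theta),
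\end{equation}
because the right-hand side has imaginary part in $(-\pi,0)$. Hence
\[
f'(t_0)=-i(\ell_++\ell_-)+2\pi i\mu+\pi=0.
\]
Thus Lemma \ref{linelemma} applies, and $f(t_0)$ is the right-hand side of \eqref{fQ}. Finally, \eqref{Lder} and \eqref{Qalg} give
\[
-f''(t_0)=2\pi iz_0\sum_\pm\frac1{z_0+e^{\mp2\pi\sigma_s}}=4\pi\sqrt D\,e^{2\pi(t_0-\mu)+i\pi}.
\]
The exponent has imaginary part in $(0,\pi/2)$, so $\sqrt{-f''(t_0)}=2i\sqrt\pi\,D^{1/4}e^{\pi(t_0-\mu)}$. Therefore $A=e^{\pi i/4}/(\sqrt2\,D^{1/4})$, which proves \eqref{Qasym}.

\subsection{$f_{\mathcal Q}$ and the Painlev\'e $\mathrm{III}_3$ generating function}

A critical value of \eqref{Qf} is a sum of Legendre transforms of $L$, up to elementary terms. We first compute this transform.

\begin{lemma}\label{legendrelemma}
Let $|\im t|<1/2$ and $\ell=\ln(1+e^{2\pi t})$. Then
\[
L(t)-tL'(t)=\frac i{2\pi}\Big(\Li_2(e^{-\ell})+\frac{\ell^2}2-\frac{\pi^2}6\Big).
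\]
\end{lemma}

\begin{proof}
Both sides are analytic in the strip, since $e^{-\ell}$ avoids $[1,\infty)$ there. For real $t$, both have derivative $it\,d\ell/dt$, because $\ln(1-e^{-\ell})+\ell=2\pi t$. Both tend to $0$ as $t\to-\infty$.
\end{proof}

At $(\sigma,\nu)=(i\sigma_s,-\mu-i/2)$ we have $2\pi\eta=\theta$, and the arguments of the dilogarithms in \eqref{defW} are $e^{-\ell_+}$ and $e^{-\ell_-}$. This point is reached from any point $(\sigma_0,\nu_0)$ of the region in Definition \ref{defPIII} along the polygonal path
\[
(\sigma_0,\nu_0)\to(0,\nu_0)\to\big(0,-\mu-\tfrac i2\big)\to\big(i\sigma_s,-\mu-\tfrac i2\big).
\]
Along this path, the argument of $\arcsin$ stays in $(-1,1)$. The arguments of the dilogarithms lie in the open unit disk on the first segment and in the closed left half-plane on the second. On the third, they lie in the open upper half-plane by \eqref{ell}. No cut is met, and so
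\begin{equation}\label{Wvalue}
8\pi^2W\Big(i\sigma_s,-\mu-\frac i2\Big)=\Li_2(e^{-\ell_+})+\Li_2(e^{-\ell_-})-\theta^2+\pi^2\Big(\mu+\frac i2\Big)^2.
\end{equation}

Put $t_\pm=t_0\pm\sigma_s$. The equation $f'(t_0)=0$ reads $2\pi i\mu+\pi=-L'(t_+)-L'(t_-)$, and $L'(t_\pm)=-i\ell_\pm$. Substituting this into \eqref{Qf} and using Lemma \ref{legendrelemma}, we get
\begin{align*}
f_{\mathcal Q}-L(\mu)+\pi\mu&=\frac{5\pi i}{12}+\sum_\pm\big(L(t_\pm)-t_\pm L'(t_\pm)\big)-i\sigma_s(\ell_+-\ell_-)\\
&=\frac{i\pi}4+\frac i{2\pi}\bigg(\sum_\pm\Li_2(e^{-\ell_\pm})+\frac{\ell_+^2+\ell_-^2}2-2\pi\sigma_s(\ell_+-\ell_-)\bigg).
\end{align*}
By \eqref{ell},
\[
\frac{\ell_+^2+\ell_-^2}2-2\pi\sigma_s(\ell_+-\ell_-)=-\theta^2+\pi^2\Big(\mu+\frac i2\Big)^2-2\pi^2i\mu-4\pi^2\sigma_s^2.
\]
Comparison with \eqref{Wvalue} gives
\[
f_{\mathcal Q}=L(\mu)+4\pi i\,W\Big(i\sigma_s,-\mu-\frac i2\Big)-2\pi i\sigma_s^2+\frac{i\pi}4,
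\]
which is \eqref{fW}. \qed

\end{document}
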